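\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CKT}{\mathsf{CKT}}
\newcommand{\B}{\mathcal{B}_{pn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Obs}{\mathcal{O}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for Adversaries with
Computationally Bounded Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary channel whose adversary learns $rn$ bits about the
transmitted $n$-bit codeword through a polynomial-size circuit of its choice and
then flips up to $pn$ bits. Ruzomberka, Wang and Love proved that the capacity is
$1-H(p)$ whenever $r<1-H(p)$, with $H$ the binary entropy function. We give an
elementary proof of their theorem that takes about a page. The messages of a
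random code are split at random into two groups, and the usual exponential moment
bound for a sum of independent variables is applied once to each group. No list
decoding, typical sets, martingales or logarithmic Sobolev inequalities are
needed. The argument also gives an explicit finite-blocklength error bound for an
arbitrary family of observation functions.
\end{abstract}

\begin{IEEEkeywords}
Adversarial channels, capacity, decoupling, random coding
\end{IEEEkeywords}

\section{Introduction} \label{sec:intro}

Random bit flips of probability $p$ can be corrected at any rate below $1-H(p)$
\cite{Shannon48}. This is no longer true when the $pn$ flips are placed by an
adversary who sees the whole codeword. It is therefore natural to ask how much an
adversary may see before it becomes more harmful than random noise.

\subsection{Partially Oblivious Models}

Csisz\'ar and Narayan \cite{CN} showed that the capacity remains $1-H(p)$ when the
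adversary knows the codebook but sees nothing of the codeword. Other proofs were
given by Langberg \cite{Langberg} and by Guruswami and Smith \cite{GS}. The same
capacity is attained when the adversary sees the codeword through a sufficiently
noisy memoryless channel \cite{DJL}, or reads a fraction $r<1-H(p)$ of its
coordinates \cite{Wang}. Ruzomberka, Wang and Love \cite{RWL} extended the last
result to every $rn$-bit observation that a polynomial-size circuit can compute,
even if the circuit is chosen after the codebook.

Two routes to this theorem appear in \cite{RWL}. The detailed proof uses a
concatenated code, list decoding and a modified logarithmic Sobolev inequality. A
simpler one, outlined in \cite[Appendix~A]{RWL}, adapts a sequence of lemmas of
Dey, Jaggi and Langberg \cite{DJL}. In both, most of the effort goes into the
dependence between the error events of different messages.

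\subsection{This Work}

We remove this dependence with one application of Jensen's inequality. What
remains are sums of independent variables in $[0,1]$, for which the inequality
$\exp(z)\leq 1+2z$ suffices. The result is a single estimate
(Lemma~\ref{lem:moment}) from which the theorem of \cite{RWL} follows over its
whole parameter range. The standard estimate for the volume of a Hamming ball is
the only result that we quote from the literature.

Section~\ref{sec:model} sets out the model and the results.
Section~\ref{sec:outline} describes the code, explains the idea of the analysis
and credits its sources. The proof is in Section~\ref{sec:proof}.

\section{Channel Model \& Results} \label{sec:model}

\subsection{Notation}

We write $[M]=\{1,\ldots,M\}$, and $\oplus$ for addition in $\{0,1\}^n$. The
product $rn$ is rounded down to an integer. Throughout, $p\in(0,1/2)$ and
$H(p)=-p\log_2p-(1-p)\log_2(1-p)$. The set of words within Hamming distance $pn$
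of $\bm{z}$ is $\B(\bm{z})$, and its size is $V$. For $k=\lfloor pn\rfloor$ we have
$\binom nk\leq V\leq(n+1)\binom nk$, and $\binom nk$ lies between
$2^{nH(k/n)}/(n+1)$ and $2^{nH(k/n)}$ \cite[Ch.~11]{CT}. Hence
\begin{equation} \label{eq:volume}
V=2^{(H(p)+o(1))n}.
\end{equation}

\subsection{Channel Model}

We use the model of \cite{RWL}, stated for any nonempty family $\F$ of
\emph{observation functions} $f:\{0,1\}^n\to\{0,1\}^{rn}$, where $r\in[0,1]$.

\textbf{Alice's Encoding:} A codebook is a list
$\mathcal{C}=(\bm{x}_1,\ldots,\bm{x}_M)$ of words in $\{0,1\}^n$. Alice holds a
uniformly distributed message $m\in[M]$ and sends $\bm{x}_m$.

\textbf{Bob's Decoding:} Bob sees $\bm{y}=\bm{x}_m\oplus\bm{e}$ and outputs
$\hat m(\bm{y})$, which is a message or a failure symbol.

\textbf{Adversary:} Knowing the codebook and the decoder, but not $m$, the
adversary selects $f\in\F$. It is told $\bm{\psi}=f(\bm{x}_m)$ and then selects
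$\bm{e}\in\B(\bm{0})$, with no limit on computation.

\subsection{Adversary's Computational Bound}

A circuit is an acyclic network of $n$ input nodes and some gates. Each gate
applies any Boolean function of two variables to earlier nodes, and each output
bit is read from a node. The size of the circuit is its number of nodes. The
family $\CKT(r,t)$ consists of the functions $\{0,1\}^n\to\{0,1\}^{rn}$ that have a
circuit of size at most $t$.

\subsection{Capacity}

The worst-case average error probability is
\begin{equation} \label{eq:pe}
\bar P_e=\max_{f\in\F}\ \frac1M\sum_{\bm{\psi}\in\{0,1\}^{rn}}\
\max_{\bm{e}\in\B(\bm{0})}N\big(f^{-1}(\bm{\psi}),\bm{e}\big),
\end{equation}
where, for $\Obs\subseteq\{0,1\}^n$,
\begin{equation*}
N(\Obs,\bm{e})=\big|\{m:\bm{x}_m\in\Obs,\ \hat m(\bm{x}_m\oplus\bm{e})\neq m\}\big|.
\end{equation*}
This is \cite[Eq.~(1)]{RWL} with the probabilities written as counts. A randomized
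adversary is a mixture of deterministic ones, so it cannot exceed \eqref{eq:pe}.
We call the sets $f^{-1}(\bm{\psi})$ \emph{observation sets}.

\begin{definition}[Achievable Rate]
Given a family $\F$ for each $n$, a rate $R\in(0,1]$ is achievable if there are
codebooks with $M=\lfloor2^{Rn}\rfloor$, and decoders, for which $\bar P_e\to0$ as
$n\to\infty$.
\end{definition}

The capacity is the supremum of the achievable rates. It is denoted by
$C(p,r,c,s)$ when $\F=\CKT(r,cn^s)$, and by $C(p,r,\infty,\infty)$ when $\F$
contains all functions.

\subsection{Main Result} \label{sec:result}

Our purpose is to prove the following theorem.

\begin{theorem}[{Ruzomberka, Wang and Love \cite[Theorem~1]{RWL}}] \label{thm:main}
Let $0<p<1/2$ and $0\leq r<1-H(p)$, and let $c,s$ be positive integers. Then each
of $C(p,r,c,s)$, $C(p,0,c,s)$ and $C(p,0,\infty,\infty)$ equals $1-H(p)$.
\end{theorem}

We deduce it from two bounds that hold at every blocklength. They are stated in
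terms of
\begin{equation*}
\beta=MV2^{-n},
\end{equation*}
the total volume of $M$ balls relative to that of $\{0,1\}^n$.

\begin{theorem} \label{thm:finite}
Let $\F$ be a nonempty family of observation functions and let $T=|\F|\,2^{rn}V$.
\begin{enumerate}
\item[(a)] If $\beta\leq1/2$, some codebook of size $M$ and some decoder have
\begin{equation} \label{eq:finite}
\bar P_e\leq16\beta+\frac{4\cdot2^{rn}\ln T}{M}.
\end{equation}
\item[(b)] Every codebook of size $M$ and every decoder have
$\bar P_e\geq1-1/\beta$.
\end{enumerate}
\end{theorem}

\section{Proof Outline, Overview of Proof Technique} \label{sec:outline}

\subsection{Achievability Scheme} \label{sec:scheme}

\textbf{Encoder Construction:} Draw $\bm{x}_1,\ldots,\bm{x}_M$ independently and
uniformly from $\{0,1\}^n$.

\textbf{Decoder Construction:} If exactly one index $j$ has
$\bm{y}\in\B(\bm{x}_j)$, Bob outputs it. Otherwise he declares failure.

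\textbf{Probability of Error:} Fix $\Obs\subseteq\{0,1\}^n$ and
$\bm{e}\in\B(\bm{0})$. Say that $j$ \emph{confuses} $m$ if
\begin{equation} \label{eq:confuse}
j\neq m\quad\text{and}\quad\bm{x}_m\in\Obs\cap\B(\bm{x}_j\oplus\bm{e}).
\end{equation}
The transmitted message always passes Bob's test, so he errs exactly when a second
index passes too. Thus $N(\Obs,\bm{e})$ is the number of messages that are
confused by at least one $j$.

\subsection{Preliminaries}

We need only the first step of the Chernoff bound.

\begin{lemma} \label{lem:mgf}
Independent random variables $Z_1,\ldots,Z_k\in[0,1]$ satisfy
$\E\exp(\sum_iZ_i)\leq\exp(2\sum_i\E Z_i)$.
\end{lemma}

\begin{proof}
By convexity, $\exp(z)\leq1+2z$ on $[0,1]$. Hence
$\E\exp(Z_i)\leq1+2\E Z_i\leq\exp(2\E Z_i)$. Multiply over $i$.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

\textbf{Decoupling:} The error events are dependent because each message has two
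roles in \eqref{eq:confuse}: it can be confused, and it can confuse others. We
give each message just one role, by a fair coin. On average, at least a quarter of
the confused messages remain confused. Once the codewords in the second role are
fixed, the messages in the first role are confused independently, and
Lemma~\ref{lem:mgf} applies. The exponent that it produces is itself a sum of
independent terms, one for each codeword in the second role, so
Lemma~\ref{lem:mgf} applies again.

\textbf{Random-Coding:} The final exponent is proportional to $|\Obs|$. The
observation sets of any $f$ partition $\{0,1\}^n$, so the resulting bounds can
simply be added. Small and large observation sets need no separate treatment.

\textbf{Prior work:} The scheme of Section~\ref{sec:scheme} is standard, and is
the one used in \cite[Appendix~A]{RWL}. The analysis outlined there follows
\cite{DJL}. It estimates the number of codewords in an observation set, divides
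them into blocks of which one is revealed to the adversary, and proves
list-decoding bounds. It then treats confusion within a block, confusion from
outside the block, and small observation sets as separate cases.
Lemma~\ref{lem:moment} replaces all of these steps.

Several of our ingredients are borrowed. Counting the messages confused by a fixed
error vector is Langberg's approach \cite{Langberg}. The idea that the
computational bound matters only through the number of circuits is from
\cite{RWL}, and the count itself goes back to Shannon \cite{Shannon49}. A random
split followed by Jensen's inequality is the classical proof of decoupling
inequalities \cite{dlPG,Vershynin}.

Two coding arguments are particularly close to ours. For adversaries that read
coordinates, Ruzomberka, Nikbakht, Brinton and Poor \cite{RNBP} count the confused
messages in an observation set by means of $O(n)$ fixed splits of the message set,
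followed by a moment inequality for variables that are independent over forests.
For adversaries that observe nothing, Kosut and Kliewer \cite{KK}, sharpening
\cite{CN}, obtain a finite-blocklength bound from two levels of Chernoff
estimates, which correspond to our two uses of Lemma~\ref{lem:mgf}. They reveal
the codewords in forward and in reverse order, truncate on a bad event, and use a
tail bound for dependent variables. Our contribution is to notice that, after
decoupling, the two levels compose into one exponential moment bound, and that
this bound is strong enough to be summed over the observation sets.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\subsection{Exponential Moment of $N$}

For $\Obs\subseteq\{0,1\}^n$, let $\mu(\Obs)=M|\Obs|2^{-n}$.

\begin{lemma} \label{lem:moment}
Let $\beta\leq1/2$. For any fixed $\Obs\subseteq\{0,1\}^n$ and
$\bm{e}\in\B(\bm{0})$, the scheme of Section~\ref{sec:scheme} satisfies
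\begin{equation*}
\E_{\mathcal{C}}\exp\big(N(\Obs,\bm{e})/4\big)\leq\exp\big(4\beta\mu(\Obs)\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $N=N(\Obs,\bm{e})$ and $\mu=\mu(\Obs)$. For $I\subseteq[M]$, let $N_I$ be the
number of $m\in I$ that are confused by some $j\notin I$. Fix the codebook and let
$I$ be a uniformly random subset of $[M]$. If $j$ confuses $m$, then $m\in I$ and
$j\notin I$ with probability $1/4$. Hence $N/4\leq\E_IN_I$, and by Jensen's
inequality
\begin{equation*}
\exp(N/4)\leq\E_I\exp(N_I).
\end{equation*}
It is therefore enough to show that
$\E_{\mathcal{C}}\exp(N_I)\leq\exp(4\beta\mu)$ for each fixed $I$.

Let $a_j=2^{-n}|\Obs\cap\B(\bm{x}_j\oplus\bm{e})|$, a function of $\bm{x}_j$ alone.
The ball has $V$ points, and it contains any given point of $\Obs$ with
probability $V2^{-n}$. So
\begin{equation} \label{eq:a}
2Ma_j\leq2\beta\leq1,\qquad
\E_{\mathcal{C}}\,a_j=\frac{|\Obs|V}{2^{2n}}=\frac{\beta\mu}{M^2}.
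\end{equation}
Given $(\bm{x}_j)_{j\notin I}$, whether $m\in I$ is counted in $N_I$ depends only on
$\bm{x}_m$. Thus $N_I$ is conditionally a sum of at most $M$ independent
indicators, each of mean at most $\sum_{j\notin I}a_j$ by \eqref{eq:confuse} and a
union bound. Apply Lemma~\ref{lem:mgf} first to these indicators and then, using
\eqref{eq:a}, to the variables $2Ma_j$:
\begin{equation*}
\E_{\mathcal{C}}\exp(N_I)
\leq\E_{\mathcal{C}}\exp\Big(\sum_{j\notin I}2Ma_j\Big)
\leq\exp(4\beta\mu).\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

\textbf{Achievability:} There are $T$ triples
$(f,\bm{\psi},\bm{e})\in\F\times\{0,1\}^{rn}\times\B(\bm{0})$. Writing
$\Obs=f^{-1}(\bm{\psi})$, Lemma~\ref{lem:moment} gives
\begin{equation*}
\E_{\mathcal{C}}\sum_{f,\bm{\psi},\bm{e}}
\exp\big(N(\Obs,\bm{e})/4-4\beta\mu(\Obs)\big)\leq T.
\end{equation*}
Fix a codebook for which the sum is at most $T$. Each term is then at most $T$, so
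for all triples simultaneously,
\begin{equation*}
N(\Obs,\bm{e})\leq16\beta\mu(\Obs)+4\ln T.
\end{equation*}
Substitute this into \eqref{eq:pe}. Since
$\sum_{\bm{\psi}}\mu(f^{-1}(\bm{\psi}))=M$ for every $f$, we obtain
\eqref{eq:finite}.

\textbf{Converse:} This is the usual sphere-packing count. Take any codebook and
decoder. A pair $(m,\bm{e})$ with $\hat m(\bm{x}_m\oplus\bm{e})=m$ is determined by
the word $\bm{x}_m\oplus\bm{e}$, so there are at most $2^n$ such pairs. Hence some
$\bm{e}\in\B(\bm{0})$ leaves at most $2^n/V=M/\beta$ messages correctly decoded.
Using this $\bm{e}$ for every $\bm{\psi}$ in \eqref{eq:pe} gives
$\bar P_e\geq1-1/\beta$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

The computational bound enters through the following count.

\begin{lemma} \label{lem:circuits}
For every integer $t\geq n$, we have $1\leq|\CKT(r,t)|\leq(16t^3)^t$.
\end{lemma}

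\begin{proof}
The projection onto the first $rn$ coordinates needs no gates, so the family is
nonempty. Pad any circuit with unused gates until it has $t$ nodes, and number
them with the inputs first. Each of the at most $t$ gates is specified by one of
$16$ truth tables and two nodes. Each of the $rn\leq t$ outputs is specified by
one node.
\end{proof}

Let $\F=\CKT(r,cn^s)$ and $M=\lfloor2^{Rn}\rfloor$. By Lemma~\ref{lem:circuits},
$\ln T$ is at most polynomial in $n$. By \eqref{eq:volume},
\begin{equation*}
\beta=2^{(R-1+H(p)+o(1))n}.
\end{equation*}
If $r<R<1-H(p)$, then $\beta\leq1/2$ for large $n$ and both terms of
\eqref{eq:finite} tend to $0$, so $R$ is achievable. If $R>1-H(p)$, then
$\beta\to\infty$, and $\bar P_e\to1$ by Theorem~\ref{thm:finite}(b). Therefore
$C(p,r,c,s)=1-H(p)$ for all $0\leq r<1-H(p)$. Finally, when $r=0$ there is only one
observation function, with or without the computational bound, so
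$C(p,0,\infty,\infty)=C(p,0,c,s)$. \hfill$\square$

\section{Conclusion} \label{sec:conc}

We have derived the capacity theorem of \cite{RWL} from one exponential moment
bound. The explicit form of Theorem~\ref{thm:finite} has three further
consequences.

First, the capacity is still $1-H(p)$ for circuits of size $2^{\gamma n}$, provided
that $0<\gamma<1-H(p)-r$. Indeed, Lemma~\ref{lem:circuits} gives
$\ln T=O(n2^{\gamma n})$, so \eqref{eq:finite} tends to $0$ for
$r+\gamma<R<1-H(p)$.

Second, in the setting of Theorem~\ref{thm:main}, the optimal number of messages is
determined up to a constant factor. For fixed $\epsilon\in(0,1)$ and large $n$, the
largest $M$ that permits $\bar P_e\leq\epsilon$ satisfies
\begin{equation*}
\Big\lfloor\frac{\epsilon}{32}\cdot\frac{2^n}{V}\Big\rfloor
\leq M\leq\frac{1}{1-\epsilon}\cdot\frac{2^n}{V}.
\end{equation*}
At the lower value, the first term of \eqref{eq:finite} is at most $\epsilon/2$ and
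the second tends to $0$. The upper bound is Theorem~\ref{thm:finite}(b).

Third, consider an adversary with no computational bound. By \eqref{eq:pe}, an
$rn$-bit observation raises the error probability by a factor of at most $2^{rn}$,
as Langberg observed \cite{Langberg}. The code that Theorem~\ref{thm:finite}(a)
provides for an adversary who observes nothing therefore has
$\bar P_e\leq2^{rn}(16\beta+4n/M)$ against all $rn$-bit observations. This tends to
$0$ for $r<R<1-H(p)-r$. Thus the bound $C(p,r,\infty,\infty)\geq1-H(p)-r$, proved in
\cite{Langberg} for $r<(1-H(p))/3$, holds for all $r<(1-H(p))/2$.

\begin{thebibliography}{99}

\bibitem{Shannon48}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech.
J.}, vol.~27, pp.~379--423, 623--656, 1948.

\bibitem{CN}
I.~Csisz\'ar and P.~Narayan, ``The capacity of the arbitrarily varying channel
revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~34,
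no.~2, pp.~181--193, 1988.

\bibitem{Langberg}
M.~Langberg, ``Oblivious communication channels and their capacity,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~1, pp.~424--429, 2008. Preliminary version:
arXiv:cs/0601041.

\bibitem{GS}
V.~Guruswami and A.~Smith, ``Optimal rate code constructions for computationally
simple channels,'' \emph{J. ACM}, vol.~63, no.~4, 2016. arXiv:1004.4017.

\bibitem{DJL}
B.~K. Dey, S.~Jaggi, and M.~Langberg, ``Sufficiently myopic adversaries are
blind,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, pp.~5718--5736, 2019.
arXiv:1610.01287.

\bibitem{Wang}
C.~Wang, ``On the capacity of the binary adversarial wiretap channel,'' in
\emph{Proc. Allerton Conf. Commun., Control, Comput.}, 2016. arXiv:1605.01330.

\bibitem{RWL}
E.~Ruzomberka, C.-C. Wang, and D.~J. Love, ``Channel capacity for adversaries with
computationally bounded observations,'' \emph{IEEE Trans. Inf. Theory}, vol.~70,
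2024. arXiv:2202.02905.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\bibitem{Shannon49}
C.~E. Shannon, ``The synthesis of two-terminal switching circuits,'' \emph{Bell
Syst. Tech. J.}, vol.~28, no.~1, pp.~59--98, 1949.

\bibitem{dlPG}
V.~H. de~la Pe\~na and E.~Gin\'e, \emph{Decoupling: From Dependence to
Independence}. Springer, 1999.

\bibitem{Vershynin}
R.~Vershynin, ``A simple decoupling inequality in probability theory,'' expository
note. \url{https://www.math.uci.edu/~rvershyn/papers/decoupling-simple.pdf}

\bibitem{RNBP}
E.~Ruzomberka, H.~Nikbakht, C.~G. Brinton, and H.~V. Poor, ``On pseudolinear codes
for correcting adversarial errors,'' in \emph{Proc. IEEE Symp. Found. Comput.
Sci.}, 2023. arXiv:2307.05528.

\bibitem{KK}
O.~Kosut and J.~Kliewer, ``Finite blocklength and dispersion bounds for the
arbitrarily-varying channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.
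arXiv:1801.03594.

\end{thebibliography}

\end{document}
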